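# Exact Digitized Shortcuts to Adiabaticity at Optimal Depth on Periodic Ising Lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

Digitized counter-diabatic (CD) driving prepares small Greenberger-Horne-Zeilinger (GHZ) states with shallow circuits, but its fidelity decays with the number of spins $N$. Exact circuits with site-independent angles are known on a ring, where they need $\lfloor N/2\rfloor$ layers. We show that a single-spin CD layer, conjugated by suitable kicked-Ising pulses, becomes an exact $N$-body CD rotation. This gives the GHZ state with unit fidelity on every periodic $d$-dimensional hypercubic lattice, using only global rotations and uniform nearest-neighbor Ising layers along the axes. At fixed $d$ the depth is linear in the longest side, which is optimal and equals $O(N^{1/d})$ for comparable sides. On an odd $L\times L$ lattice, $2L$ layers suffice and $L-1$ are necessary. For an infinite family of two-dimensional lattices, $4\sqrt{N+1}$ layers suffice even with isotropic coupling.

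## I. Introduction

Digitized adiabatic quantum computing replaces a slow interpolation between two Hamiltonians by a sequence of gates [1]. Since every gate adds noise, the sequence must be short. Shortcuts to adiabaticity address this need. In particular, CD driving cancels diabatic transitions with an auxiliary term [2], which for many spins is usually approximated variationally or by nested commutators [3].

Hegade *et al.* [4] brought these methods to a gate-based processor. They found single-spin CD terms inadequate for entangled targets. With a first-order commutator they reached an ideal fidelity of 0.935 for the three-spin GHZ state, and lower values on larger rings. Optimized coefficients and paths improve these numbers [5,6], but at fixed order the fidelity still decays exponentially with $N$ [6]. General-purpose digital CD constructions [7] are also approximate.

Exact preparation becomes possible when the layer angles are chosen freely. On a ring, $\lfloor N/2\rfloor$ alternations of Ising and transverse-field layers are necessary and sufficient [8–10], and kicked Ising chains also produce GHZ states in linear time [11]. Faster protocols use long-range interactions [12] or site-dependent gates [13]. Related amplification schemes use global pulses, but rely on two spin species and a distinguished seed site [14]. Small two-dimensional lattices have been studied numerically [15]. We know of no published translation-invariant nearest-neighbor circuit that prepares the GHZ state exactly in depth $o(N)$. The difficulty is that a periodic lattice has no special site from which to grow the state.

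Here we construct such circuits, with depth of optimal order. Table I lists the results. All of them are analytical, and none uses ancillas, measurements or site addressing.

**Table I.** Number of Ising layers for exact GHZ preparation. The sides are $L_1,\dots,L_d$, and $L$ is the longest.

| Periodic lattice | Controls | Sufficient | Necessary |
|---|---|---|---|
| Ring (known [8–10]) | transverse field, Ising | $\lfloor N/2\rfloor$ | $\lfloor N/2\rfloor$ |
| Any sides, any $d$ | global rotations, Ising per axis | $3\cdot 8^dL$ | $\sum_a\lfloor L_a/2\rfloor$ |
| $L\times L$, $L$ odd | transverse field, Ising per axis | $2L$ | $L-1$ |
| $(q-1)\times(q+1)$, $q=2^k\ge4$ | global rotations, isotropic Ising | $4q$ | $q/2$ |

Section II reduces the task to the CD driving of one collective spin. Section III introduces the dressing of local CD layers and treats two families of lattices. Section IV covers arbitrary sides, and Sec. V concludes. The appendices contain the Clifford algebra, the extension of one construction to higher dimensions, and the lower bounds.

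## II. Single spin system

Place one qubit on each site of $G=\mathbb Z_{L_1}\times\cdots\times\mathbb Z_{L_d}$, with $L_a\ge3$ and $N=|G|$. The problem Hamiltonian is

$$H_f=-J\sum_{a=1}^d\sum_{j\in G}Z_jZ_{j+e_a},\qquad J>0 .$$

Its ground space is spanned by $|\bar0\rangle=|0\cdots0\rangle$ and $|\bar1\rangle=|1\cdots1\rangle$. We regard this space as one collective spin with Pauli matrices $\bar X,\bar Y,\bar Z$. The target is $(|\bar0\rangle+|\bar1\rangle)/\sqrt2$.

Consider the auxiliary path

$$H(\lambda)=H_f-\kappa\Big[\frac{1-\lambda}{N}\sum_jZ_j+\lambda\prod_jX_j\Big],\qquad \kappa>0,\quad 0\le\lambda\le1 .$$

It splits into $2\times2$ blocks, each pairing a configuration with its spin flip. A block with Ising energy $E$ and magnetization per site $m$ has lowest eigenvalue $E-\kappa\sqrt{(1-\lambda)^2m^2+\lambda^2}$. The unique ground state is therefore

$$\cos\theta\,|\bar0\rangle+\sin\theta\,|\bar1\rangle,\qquad \tan2\theta=\frac{\lambda}{1-\lambda}.$$

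The two-level CD formula [2] gives $H_{cd}=\dot\theta\,\bar Y$ on this block. Along the ground state $H(\lambda)$ contributes only a phase, so it never has to be implemented. The whole shortcut is the propagator $e^{-i\theta\bar Y}$, which has no discretization error but is an $N$-body operation.

We build it from global rotations $\exp(-i\beta\sum_j\sigma_j)$, with $\sigma\in\{X,Y,Z\}$, and from Ising layers

$$I_a(\gamma)=\exp\Big(-i\gamma\sum_jZ_jZ_{j+e_a}\Big).$$

A product of these is a *uniform circuit*, and its *depth* is the number of Ising layers. These are the layers of the local CD circuit of Ref. [4]. We take the angles to be free and site independent, with one Ising angle per axis as in the Hamiltonian variational ansatz [16]. The usual input $|+\rangle^{\otimes N}$ differs from $|\bar 0\rangle$ by a global rotation.

**Theorem 1.** *For every $G$ and every $\theta$, an explicit uniform circuit of depth at most $3\cdot8^dL$ acts on $\mathrm{span}\{|\bar0\rangle,|\bar1\rangle\}$ as $e^{-i\theta\bar Y}$, up to an overall phase. For $\theta=\pi/4$ it prepares the GHZ state exactly.*

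The proof is completed in Sec. IV. Appendix C shows that any fidelity above $1/2$ already requires depth $\Omega(L)$.

## III. Dressed local counter-diabatic driving

The local CD layer $\exp(-i\theta\sum_jY_j)$ creates no entanglement. We dress it by conjugating with a uniform Clifford circuit, which turns each $Y_j$ into a long Pauli string. Since $Y$ and $Z$ differ by a global rotation, we work with $Z$ for convenience.

The *flip set* of a Pauli string is the set of sites where it contains $X$ or $Y$. For a subgroup $K\subseteq G$, let $\mathcal C_K$ be the span of the configurations that are constant on each coset of $K$. This space holds one qubit for each site of the smaller lattice $Q=G/K$.

**Lemma 1.** *Let $P_j$, $j\in G$, be the translates of a Hermitian Pauli string. Suppose that they commute, and that the flip set of $P_0$ is a coset of $K$. Then $\sum_jP_j$ preserves $\mathcal C_K$ and acts on it as*

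$$|K|\;D\Big(\sum_{r\in Q}X_r\Big)D^\dagger,$$

*where $D$ is a diagonal unitary.*

*Proof.* Each $P_j$ flips one whole coset, so it preserves $\mathcal C_K$. Translations by elements of $K$ act trivially on $\mathcal C_K$. Hence the $|K|$ strings that flip a given coset $r$ have the same restriction $\tilde P_r$.

For $S\subseteq Q$, let $|S\rangle$ be the configuration with ones exactly on $S$, and define $D|S\rangle=\prod_{r\in S}\tilde P_r|\bar0\rangle$. This is a phase times $|S\rangle$. The $\tilde P_r$ are commuting involutions, so $DX_rD^\dagger=\tilde P_r$. ∎

For $K=G$, the dressed layer is a rotation of the collective spin. The problem is thus to produce very large flip sets in $O(L)$ layers.

We use the polynomial description of Clifford automata [17], reviewed in Appendix A. A set $S\subseteq G$ is encoded as $[S]=\sum_{j\in S}x_1^{j_1}\cdots x_d^{j_d}$ in the ring

$$\mathcal R=\mathbb F_2[x_1,\dots,x_d]/(x_a^{L_a}-1).$$

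A uniform Clifford circuit $W$ acts as a $2\times2$ matrix over $\mathcal R$ of determinant one. Its upper-left and upper-right entries are the flip sets of $WX_0W^\dagger$ and $WZ_0W^\dagger$. We use the same symbol for a circuit and its matrix.

Let $s=\exp(-i\frac\pi4\sum_jX_j)$, let $h$ be the global Hadamard gate, and define the kick $U_a=s\,I_a(\pi/4)$. With $t_a=x_a+x_a^{-1}$,

$$s=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad h=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad U_a=\begin{pmatrix}1+t_a&1\\t_a&1\end{pmatrix}.$$

The powers of the kick are

$$U_a^n=F_nU_a+F_{n-1}=\begin{pmatrix}F_n+F_{n+1}&F_n\\t_aF_n&F_n+F_{n-1}\end{pmatrix},\tag{1}$$

$$F_n(x_a)=\sum_{k=0}^{n-1}x_a^{\,n-1-2k},\qquad t_aF_n=x_a^n+x_a^{-n}.\tag{2}$$

On an odd ring $F_N=[G]$, so $N$ kicks dress the local CD layer into the exact one. Nesting this construction axis by axis would multiply the depths and again cost order $N$. We combine the axes through group commutators instead,

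$$\mathrm{Com}(A,B)=ABA^{-1}B^{-1}.$$

A commutator is trivial wherever either argument is trivial, an idea familiar from Barrington's theorem [18]. Its cost is additive in those of its arguments.

When all sides are odd, a Clifford circuit alone can finish the task.

**Lemma 2.** *Let all sides be odd, let $W$ be a uniform Clifford circuit, and let $\sigma\in\{X,Z\}$. If $W\sigma_0W^\dagger$ has flip set $G$, then $W$ maps the product state with all $\sigma_j=1$ to $(|\bar0\rangle+e^{i\varphi}|\bar1\rangle)/\sqrt2$, up to a phase.*

*Proof.* The relevant column of $W$ is $([G],\zeta)^T$. Up to signs, all its $\mathcal R$-multiples stabilize the output. Since $\det W=1$, there are $b,b'\in\mathcal R$ with $b\zeta=1+b'[G]$. Multiplying the column by $(1+x_a)b$ and using $(1+x_a)[G]=0$ gives $(0,1+x_a)^T$.

Thus $\pm Z_jZ_{j+e_a}$ stabilizes the output, and translation invariance makes the sign independent of $j$. The product around a cycle of odd length $L_a$ forces the plus sign. The output therefore lies in the span of $|\bar0\rangle$ and $|\bar1\rangle$. It is also stabilized by a string that exchanges these states, so the two amplitudes have equal modulus. ∎

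For odd sides, an element of $\mathcal R$ is determined by its values on the *modes*. These are the tuples $(x_1,\dots,x_d)$ with $x_a^{L_a}=1$ in the algebraic closure of $\mathbb F_2$. The element $[G]$ equals one on the *zero mode* $(1,\dots,1)$ and vanishes on all others.

### 1. Lattices with odd sides

**Theorem 2.** *If all sides are odd, transverse-field and Ising layers alone, with angles that are multiples of $\pi/4$, map $|+\rangle^{\otimes N}$ exactly to the GHZ state. Depth $\frac52\,2^dL$ suffices. For $d=2$, depth $(3L_1+L_2)/2$ suffices.*

*Proof.* Put $n_a=(L_a-1)/2$ and $v=(1,0)^T$. We use three facts.

(a) On a mode with $x_a\ne1$, the matrix $U_a$ has the distinct eigenvalues $x_a^{\pm1}$, so $U_a^{L_a}=1$. On a mode with $x_a=1$ we have $U_a=s$. Hence $A_a=U_a^{L_a}$ equals $s$ when $x_a=1$, and the identity otherwise.

(b) By Eq. (1), the upper entry of $U_a^{n_a}v$ is $\sum_{|k|\le n_a}x_a^k$. It vanishes when $x_a\ne1$.

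(c) As matrices, $sU_as=U_a^{-1}$, $s^2=1$ and $sv=v$.

For $d=2$, choose $m$ with $4m\equiv1\pmod{L_2}$ and $|m|\le(L_2+1)/4$. Then $-2m\equiv n_2\pmod{L_2}$. Define

$$W=U_1^{n_1}\,s^{n_1}\,U_2^{-m}\,U_1^{L_1}\,U_2^{m}.\tag{3}$$

If $x_1\neq1$, the last three factors cancel by (a). Then $Wv=U_1^{n_1}v$, whose upper entry vanishes by (b).

If $x_1=1$, the first two factors cancel, and (c) gives $Wv=U_2^{-m}sU_2^mv=U_2^{-2m}v$. For $x_2\ne1$ this is $U_2^{n_2}v$, whose upper entry vanishes. For $x_2=1$ it is $v$.

The upper-left entry of $W$ is therefore $[G]$, and Lemma 2 applies. The circuit conserves $\prod_jX_j=1$, so $\varphi=0$. The depth is $n_1+L_1+2|m|\le(3L_1+L_2)/2$. Appendix B treats general $d$. ∎

For example, Eq. (3) entangles the 961 spins of a $31\times31$ lattice in 62 layers. A ring with the same number of spins requires 480.

### 2. Isotropic coupling

On suitable lattices the two axes need not be controlled separately.

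**Theorem 3.** *Let $q=2^k\ge4$ and $G=\mathbb Z_{q-1}\times\mathbb Z_{q+1}$. Global rotations and $4q=4\sqrt{N+1}$ isotropic layers $e^{-i\gamma H_f}$ prepare the GHZ state exactly.*

*Proof.* The isotropic kick $U=s\,I_1(\pi/4)I_2(\pi/4)$ has the matrix of $U_a$ with $t_a$ replaced by $t=t_1+t_2$. On every mode $x_1^q=x_1$ and $x_2^q=x_2^{-1}$, so $t^q=t$. That is, $t\in\mathbb F_q$.

The equation $t=0$ is equivalent to $x_1=x_2^{\pm1}$. Since $q-1$ and $q+1$ are coprime, it holds only on the zero mode.

On any other mode, the eigenvalues of $U$ are the distinct roots $\mu^{\pm1}$ of $\mu^2+t\mu+1$. The map $\mu\mapsto\mu^q$ permutes these roots, so $U^{q-1}=1$ or $U^{q+1}=1$. This dichotomy also underlies short group laws for $SL_2(\mathbb F_q)$ [19]. It implies that

$$W=\mathrm{Com}\big(U^{q-1},\,hU^{q+1}h\big)$$

is the identity on every nonzero mode. On the zero mode $U^{q\pm1}=s$, so

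$$W=(s\,hsh)^2=\begin{pmatrix}1&1\\1&0\end{pmatrix}.$$

The upper-right entry of $W$ is thus $[G]$. Lemma 2 applies to $W|\bar0\rangle$, and a global $z$ rotation removes $\varphi$. The depth is $2(q-1)+2(q+1)=4q$. ∎

## IV. Exact counter-diabatic driving

With even sides, $\mathcal R$ has nilpotent elements and the mode argument fails. We proceed in two stages. First we reduce $G$ to a lattice of bounded size, and then we contract that lattice to a single site.

**Lemma 3.** *For every $G$ there is a uniform Clifford circuit $W$, of depth $T\le\frac94\,2^dL-2L$, such that the flip set of $WZ_0W^\dagger$ is a coset of a subgroup $K$. The quotient $Q=G/K$ is a periodic lattice with sides in $\{1,2,4\}$ and $|Q|\le4^d/2$.*

*Proof.* **Case A: no side is divisible by 4.** Let $\nu_a=L_a/\gcd(2,L_a)$, which is odd, and let $u_a=F_{\nu_a}(x_a)$. By Eq. (2), $u_a$ encodes the subgroup $2\mathbb Z_{L_a}$ of axis $a$, and $t_au_a=0$. This subgroup has odd order, so $u_a^2=u_a$.

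The ring $\mathcal R$ therefore splits into factors, on each of which every $u_a$ is 0 or 1. Where $u_a=0$, Eq. (1) shows that $A_a=U_a^{\nu_a}$ is a scalar matrix. Where $u_a=1$, we have $t_a=0$ and $A_a=s$.

Let $\omega=sh$, which satisfies $\omega^3=1$ and $s\omega s=\omega^{-1}$. Define

$$B_0=\omega,\qquad B_a=\mathrm{Com}(B_{a-1},A_a).$$

If some $u_a=0$, then $B_d=1$. If all $u_a=1$, then $B_d=\omega^{\pm1}$, because $\mathrm{Com}(\omega^{\pm1},s)=\omega^{\mp1}$. Both $\omega$ and $\omega^{-1}$ have upper-right entry one. So the upper-right entry of $W=B_d$ is $u_1\cdots u_d=[K]$, with $K=\prod_a2\mathbb Z_{L_a}$ and $|Q|\le 2^d$.

The depths obey $T_0=0$ and $T_a\le2T_{a-1}+2L$. Hence $T_d\le2^{d+1}L-2L$.

**Case B: some side, say $L_1$, is divisible by 4.** Write

$$E(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix}.$$

Take $n=L_1/2$ and $u=F_n(x_1)$. Then $u$ encodes a coset of $2\mathbb Z_{L_1}$ of even size, so $u^2=0$ and $t_1u=0$.

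By Eq. (1), $B_1=U_1^n$ is upper triangular. Its diagonal entries are equal to a common value $z$, and $z^2=\det B_1=1$. Since $n$ is even, $uU_1^n=us^n=u$, which gives $uz=u$. Thus $B_1=zE(u)$.

Suppose now that $B_{a-1}=zE(u)$, with $z$ a unit and $u^2=0$. Put $m=L_a/\gcd(4,L_a)$ and $V=hU_a^mh$. The first column of $V$ is $(\alpha,c)^T$, with $c=F_m(x_a)$. Using $\det V=1$,

$$VE(u)V^{-1}=1+uM,\qquad M=\begin{pmatrix}\alpha c&\alpha^2\\c^2&\alpha c\end{pmatrix}.$$

Define $B_a=\mathrm{Com}(VB_{a-1}V^{-1},s)$. The scalar $z$ cancels, and $1+uM$ is its own inverse. With $u'=uc^2$,

$$B_a=1+u(M+sMs)=\begin{pmatrix}1+u'&u'\\0&1+u'\end{pmatrix}=(1+u')E(u').$$

Since $u'^2=0$, the induction continues.

In characteristic two, $c^2=F_m(x_a^2)$. This is a sum of $m$ monomials whose exponents are spaced by four, so it encodes exactly one coset of $4\mathbb Z_{L_a}$. The upper-right entry of $W=B_d$ therefore encodes a coset of

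$$K=2\mathbb Z_{L_1}\times4\mathbb Z_{L_2}\times\cdots\times4\mathbb Z_{L_d}.$$

Here $T_1\le L/2$ and $T_a\le2T_{a-1}+4L$, so $T_d\le\frac94\,2^dL-4L$. ∎

*Proof of Theorem 1.* Call $Q=G/K$ *available at cost $\tau$* if there is a fixed diagonal unitary $D$ with the following property. For every $\theta$, some uniform circuit of depth at most $\tau$ acts on $\mathcal C_K$ as

$$D\exp\Big(-i\theta\sum_{r\in Q}X_r\Big)D^\dagger .$$

By Lemmas 1 and 3, the circuit $W\exp(-i\frac{\theta}{|K|}\sum_jZ_j)W^\dagger$ makes the lattice $Q$ of Lemma 3 available at cost $2T$.

The physical layer $I_a(\gamma/|K|)$ acts on $\mathcal C_K$ as the Ising layer $I_a(\gamma)$ of $Q$, and it commutes with $D$. We can therefore run any circuit of transverse-field and Ising layers on $Q$, conjugated as a whole by $D$.

Suppose that $Q$ has side $g\in\{2,4\}$ along axis $a$. On $Q$, take $V=U_a^{g/2}$ and consider

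$$V\,I_a(\theta)\,V^\dagger=\exp\Big(-i\theta\sum_rP_r\Big),\qquad P_r=VZ_rZ_{r+e_a}V^\dagger .$$

The $P_r$ commute. The flip set of $P_0$ is $(1+x_a)F_{g/2}(x_a)$. This equals $1+x_a$ for $g=2$, and $1+x_a+x_a^2+x_a^3$ for $g=4$. In both cases it is the whole axis.

Lemma 1, applied on $Q$, now gives the transverse-field layer of the lattice with that axis contracted. The new diagonal unitary is the product of the old one and the one supplied by the lemma. The circuit uses $g$ transverse-field layers and $g+1$ Ising layers of $Q$. The new cost is thus $\tau'=g\tau+g+1$, which satisfies

$$\tau'+3\le g(\tau+3).$$

After all axes are contracted, the one-site lattice is available at a cost of at most

$$|Q|(2T+3)\le\frac{4^d}{2}\cdot\frac92\,2^dL<3\cdot8^dL .$$

We have obtained $De^{-i\theta\bar X}D^\dagger$ on the collective spin, with $D$ diagonal. Since $\exp(-i\beta\sum_jZ_j)$ acts there as $e^{-iN\beta\bar Z}$, conjugation by a global $z$ rotation turns this into $e^{-i\theta\bar Y}$. The required angle follows from the phases of the Pauli strings above. ∎

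## V. Conclusion

Local CD driving, once dressed by global Ising kicks, implements an exact shortcut to the GHZ state on every periodic hypercubic lattice. The fidelity is one at all sizes. For comparable sides, the depth drops from the $\Theta(N)$ of the best ring circuits to the optimal $\Theta(N^{1/d})$. The number of two-qubit gates drops from order $N^2$ to order $N^{1+1/d}$.

The gain requires $d\ge2$, since the known ring depth is already optimal. The angles are designed algebraically and do not discretize a smooth annealing schedule. The constant in Theorem 1 is large, and we have not optimized it.

Theorems 1 and 2 switch the axes separately. If the couplings along the axes are instead fixed and linearly independent over the rationals, Kronecker's theorem lets a single layer $e^{-i\gamma H_f}$ approximate any $I_a$ arbitrarily well. The same depths then give fidelity arbitrarily close to one, at the price of large angles.

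For isotropic coupling we have proved optimal scaling only for the family of Theorem 3. On an odd square lattice, $t_1+t_2$ vanishes on all modes $(x,x)$, so isotropic Clifford kicks cannot isolate the zero mode. Whether non-Clifford angles achieve exact preparation in depth $O(L)$ there remains open.

## Appendix A: Method of digitization

Up to a phase, the Pauli string $\prod_{j\in S}X_j\prod_{j\in S'}Z_j$ is represented by the column $([S],[S'])^T$. Multiplication of strings is addition of columns, and translation along axis $a$ is multiplication by $x_a$. Conjugation by a translation-invariant Clifford circuit is therefore $\mathcal R$-linear [17].

Up to phases, $s$ fixes $X$ and sends $Z$ to $XZ$, while $h$ exchanges $X$ and $Z$. The gate $e^{-i\pi Z_jZ_k/4}$ multiplies any string that anticommutes with $Z_jZ_k$ by $Z_jZ_k$. Hence $I_a(\pi/4)$ fixes $Z_0$ and sends $X_0$ to $X_0Z_{e_a}Z_{-e_a}$:

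$$I_a(\pi/4)=\begin{pmatrix}1&0\\t_a&1\end{pmatrix}.$$

This also holds on a quotient lattice of side two, where each bond appears twice and $t_a=0$.

The kick $U_a$ has trace $t_a$ and determinant one, so $U_a^2=t_aU_a+1$. The sum in Eq. (2) telescopes to

$$t_aF_n=x_a^n+x_a^{-n}=F_{n+1}+F_{n-1}.$$

Together with $F_0=0$ and $F_1=1$, this gives Eq. (1) by induction.

Finally, $x^{L_a}-1$ has no repeated roots in characteristic two when $L_a$ is odd. If all sides are odd, evaluation on the modes is therefore injective on $\mathcal R$.

## Appendix B: Odd sides in any dimension

We complete the proof of Theorem 2. For each axis $a$, choose $m_a$ with $2^{a-1}m_a\equiv n_a\pmod{L_a}$ and $|m_a|\le L_a/2$. Define

$$\Gamma_{a,0}=U_a^{m_a},\qquad \Gamma_{a,b}=\mathrm{Com}\big(A_b,\Gamma_{a,b-1}^{-1}\big)\quad(1\le b<a).$$

Fact (c) gives $\mathrm{Com}(s,U_a^{-n})=U_a^{2n}$. By fact (a), $\Gamma_a=\Gamma_{a,a-1}$ thus equals $U_a^{2^{a-1}m_a}$ on modes with $x_1=\cdots=x_{a-1}=1$. It is the identity on all other modes.

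Let $W=\Gamma_d\cdots\Gamma_1$. Take a nonzero mode, and let $a$ be the first index with $x_a\ne1$.

- The factors $\Gamma_b$ with $b<a$ are powers of $s$, so they fix $v$.
- The factor $\Gamma_a$ equals $U_a^{n_a}$, which removes the upper entry by fact (b).
- The factors $\Gamma_b$ with $b>a$ are the identity.

On the zero mode, every factor fixes $v$. The upper-left entry of $W$ is therefore $[G]$. Lemma 2 and the conservation of $\prod_jX_j$ give the GHZ state.

Each commutator changes the depth from $T$ to at most $2T+2L$. Hence $\Gamma_a$ has depth below $\frac52\,2^{a-1}L$, and the total is below $\frac52\,2^dL$.

## Appendix C: Error analysis and lower bounds

The circuits above have no discretization error. We make no claim about their tolerance to hardware noise. The following bounds on shallower circuits adapt known light-cone arguments [9,20,21].

*a. Fidelity above one half.* Let a uniform circuit with $p_a$ Ising layers along axis $a$ act on a product state. A Heisenberg-evolved $Z_j$ extends at most $p_a$ sites in either direction along that axis.

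If $2p_a<\lfloor L_a/2\rfloor$, two sites at distance $\lfloor L_a/2\rfloor$ give independent outcomes. Let $w$ and $w'$ be their probabilities of the outcome zero. The GHZ fidelity is then at most

$$\tfrac12\Big(\sqrt{ww'}+\sqrt{(1-w)(1-w')}\Big)^2\le\tfrac12 .$$

Exceeding $1/2$ thus requires depth $\Omega(L)$. Adding CD layers of bounded range changes only the constant.

*b. Exact preparation.* Suppose that a uniform circuit prepares the GHZ state from a uniform product state, and that $L_a\ge2p_a+2$. The light cone of $Z_0Z_{e_a}$ then does not close around axis $a$.

The values $\langle Z_0Z_{e_a}\rangle=1$ and $\langle Z_0\rangle=0$ are therefore unchanged if we lengthen that axis and keep the angles. On the longer lattice, translation invariance forces $\langle Z_0Z_{ne_a}\rangle=1$ for every $n$. Distant spins are independent, however, and their correlation is zero.

This contradiction shows that $p_a\ge\lfloor L_a/2\rfloor$ for every axis. Summing over the axes gives the bounds in Table I for separate layers. For isotropic layers, the bound is the largest of these numbers.

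*c. Fixed-order CD driving.* Consider a circuit that starts from $|+\rangle^{\otimes N}$, commutes with $\prod_jX_j$, and has light-cone radius $\rho$. We can choose $M=\prod_a\lfloor L_a/(2\rho+1)\rfloor$ sites with disjoint light cones. Their outcomes are independent fair bits, so the GHZ fidelity is at most $2^{1-M}$.

This applies to the nested-commutator protocol of Ref. [4] at fixed order and with a fixed number of gate layers. Its fidelity decays exponentially with $N$ for every choice of coefficients.
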